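\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RG}{R\Gamma}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\muhom}{\mu hom}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Nearby Lagrangians, sheaves and Whitehead torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abouzaid and Kragh that a closed exact
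Lagrangian in the cotangent bundle of a closed manifold projects to the base by a
simple homotopy equivalence. It applies a Morse lemma which keeps track of torsion
to the sheaf with which Guillermou proved ordinary homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected smooth manifold $N$, and write $\lambda$ for the Liouville
form on $T^*N$. A basic question in symplectic topology is how closely a
(non-empty) closed Lagrangian on which $\lambda$ is exact must resemble the zero
section. Work of Fukaya--Seidel--Smith \cite{FSS}, Nadler \cite{Na}, Abouzaid
\cite{Ab} and Kragh \cite{Kr} showed that the two are homotopy equivalent. This
paper gives a short proof of the following refinement, due to Abouzaid and Kragh
\cite{AK}.

\begin{theorem}\label{thm:main}
For every closed exact Lagrangian $L\subset T^*N$, the projection
$p\colon L\to N$ is a simple homotopy equivalence.
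\end{theorem}

They deduced from it that lens spaces with symplectomorphic cotangent bundles are
diffeomorphic. Their proof attaches a torsion to Floer theoretic equivalences,
proves its Hamiltonian invariance, computes it after a large deformation, and
compares it with the classical torsion. Two later proofs come with more general
results. Courte and Porcelli \cite{CP} treat families of Lagrangians using the
twisted generating functions of \cite{ACGK}, and Kim \cite{Ki} treats Weinstein
manifolds using Fukaya categories of Lefschetz fibrations.

The proof below needs no holomorphic curves, no generating functions, and no
invariance or comparison theorem for a symplectic torsion. From symplectic
topology we quote only results at the level of ordinary homotopy type:
\begin{itemize}
\item $L$ is connected, since any two closed exact Lagrangians in $T^*N$ meet
(see \cite[\S1.2]{Ik}), and $p$ is a homotopy equivalence \cite{Ab,Kr,Gu2}.
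\item $L$ is represented by a sheaf $F$ on $N\times\R$ (Theorem \ref{thm:G}).
\end{itemize}
The second is the tool with which Guillermou proves the first. It takes the place
of the Floer theoretic equivalence with the zero section quoted in \cite{AK}. It
makes no assertion about torsion, and Guillermou notes in the introduction of
\cite{Gu2} that he does not recover Theorem \ref{thm:main}.

There are three steps. In Section \ref{sec:sheaves} we call a constructible
complex of sheaves \emph{negligible} if it is built by finitely many cones from
acyclic complexes each lying over a contractible open subset of $N$. We then show
that the microlocal Morse lemma of Kashiwara and Schapira \cite{KS} holds with
``negligible'' in place of ``acyclic''. This strengthening is the new ingredient.

In Section \ref{sec:main} we apply it to the function $t-s$ on $N\times\R^2$, and
conclude that the constant sheaf on the complement of $L$ in a disc bundle is
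negligible. The outline of this step is that of Guillermou's computation of
$H^*(L)$ \cite[Part 12]{Gu2}. It is also the sheaf counterpart of the difference
functions used in \cite{CP}; the study of torsion through generating functions
goes back to Eliashberg and Gromov \cite{EG}.

In Section \ref{sec:cell} we check that negligible complexes have trivial
Whitehead torsion. The reason is the one at work in \cite{AK}, and throughout
controlled topology: a complex assembled from acyclic pieces defined over $\Z$ has
no torsion. The cellular complex we use is a form of the assembly of Ranicki and
Weiss \cite{RW}. See Harr \cite{Ha} for a categorical account of torsion in terms
of cosheaves.

These steps combine as follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:analytic} we may assume that $N$ and $L$ are real analytic. Let
$D\subset T^*N$ be a closed disc bundle containing $L$. The sheaf
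$\Z_{D\setminus L}$ is negligible by Proposition \ref{prop:negligible}, so
$L\subset D$ is a simple homotopy equivalence by Proposition \ref{prop:cell}. The
projection $D\to N$ of a disc bundle is also simple, and $p$ is the composite.
\end{proof}

\section{Whitehead torsion}\label{sec:Wh}

Let $G=\pi_1(N)$ and $R=\Z[G]$. A bounded complex of finitely generated free
$R$-modules, equipped with a basis, is \emph{simply acyclic} if it is acyclic and
its torsion in $\Wh(G)$ is zero. This property is preserved by shifts. We use
three standard facts \cite{Mi,Co}.
\begin{enumerate}
\item[(W1)] If two terms of a short exact sequence of based complexes, with
compatible bases, are simply acyclic, then so is the third.
\item[(W2)] If $C_0$ is a bounded acyclic complex of finitely generated free
abelian groups, with any basis, then $R\otimes_\Z C_0$ is simply acyclic. Indeed,
the Whitehead group of the trivial group vanishes.
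\item[(W3)] Let $(Y,Z)$ be a finite simplicial pair such that $Z\subset Y$ is a
homotopy equivalence and $\pi_1(Y)=G$. The inclusion is simple if and only if the
complex $C^*_c(\widetilde Y,\widetilde Z)$ of finitely supported relative cochains
on the universal cover is simply acyclic.
\end{enumerate}
The last fact is usually stated for chains. Passing to cochains replaces the
matrices by their conjugate transposes, which does not affect the vanishing of
torsion. Simplicity of a map does not depend on the choice of triangulations
\cite{Ch}, and we shall use subanalytic ones.

\section{A Morse lemma for constructible sheaves}\label{sec:sheaves}

From now on $N$ is real analytic. Sheaves are sheaves of abelian groups, complexes
are objects of the bounded derived category, and tensor products are derived.
\emph{Constructible} means $\R$-constructible in the sense of \cite[\S8.4]{KS}; in
particular the stalks have finitely generated cohomology. For a locally closed set
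$Z$ we write $A_Z=A\otimes\Z_Z$ and $\RG_ZA=\RHom(\Z_Z,A)$, and we put
$A^\vee=\RHom(A,\Z)$.

Constructibility is preserved by cones, by these operations when $Z$ is
subanalytic, by tensor products, by analytic inverse images, and by analytic
direct images which are proper on the support. For constructible complexes,
\begin{equation}\label{eq:dual}
A^{\vee\vee}\cong A,\qquad (A^\vee\otimes A)^\vee\cong\RHom(A,A),\qquad
(A_Z)^\vee\cong\RG_Z(A^\vee).
\end{equation}
See \cite[\S\S3.4, 8.4]{KS} for these facts.

\subsection{Negligible complexes}

Let $q\colon X\to N$ be a real analytic vector bundle. The cases we need are $N$,
$N\times\R$, $N\times\R^2$ and $T^*N$, and we write $q$ for the projection in each
of them. Let $\cC(X)$ be the category of constructible complexes on $X$ with
compact support.

\begin{definition}
A complex $A\in\cC(X)$ is \emph{elementary} if $\RG(X;A)=0$ and $q(\supp A)$ lies
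in a contractible open subset of $N$. A complex is \emph{negligible} if, up to
isomorphism, it is obtained from elementary ones by finitely many shifts and
cones.
\end{definition}

Thus if two terms of a distinguished triangle are negligible, so is the third. We
do not allow passage to direct summands. Fix a subanalytic triangulation of $N$ so
fine that each closed simplex lies in a coordinate ball.

\begin{lemma}\label{lem:formal}
Let $A\in\cC(X)$.
\begin{enumerate}
\item If $\RG(X;A_{q^{-1}(e)})=0$ for every open simplex $e$ of $N$, then $A$ is
negligible.
\item If $A$ is negligible, then so is $A^\vee$.
\item $A$ is negligible if and only if $Rq_*A\in\cC(N)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding simplices in order of dimension exhibits $A$ as an iterated extension
of the complexes $A_{q^{-1}(e)}$, which are elementary.

(2) It suffices to treat elementary $A$. Its support lies in a contractible, hence
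orientable, open subset of $X$. By Verdier duality $\RG(X;A^\vee)$ is therefore a
shift of the dual of $\RG(X;A)=0$, and $A^\vee$ is elementary.

(3) The functor $Rq_*$ preserves elementary complexes, hence negligible ones.
Conversely, let $D\subset X$ be a closed disc bundle containing $\supp A$, and put
$\iota B=(q^{-1}B)_D$ for $B\in\cC(N)$. As the fibres of $D$ are discs, the
natural map $B\to Rq_*\iota B$ is an isomorphism. So $\iota$ preserves elementary
complexes, hence negligible ones. For the same reason, the cone $A'$ of the
adjunction map $\iota Rq_*A\to A$ satisfies $Rq_*A'=0$. Then
$\RG(X;A'_{q^{-1}(e)})=\RG_c(e;Rq_*A')=0$ for all $e$, so $A'$ is negligible by
(1). If $Rq_*A$ is negligible, it follows that $A$ is too.
\end{proof}

\subsection{The Morse lemma}

Let $\phi\colon X\to\R$ be real analytic. We first show that thin half-open slices
are always negligible.

\begin{lemma}\label{lem:thin}
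Let $A\in\cC(X)$ and $c\in\R$. For all sufficiently small $\epsilon>0$, the
complexes
\[
A_{\{c<\phi\le c+\epsilon\}}\qquad\text{and}\qquad
\RG_{\{c-\epsilon\le\phi<c\}}A
\]
are negligible.
\end{lemma}

\begin{proof}
For each open simplex $e$ of $N$, the complex $B_e=R\phi_*(A_{q^{-1}(e)})$ on $\R$
is constructible. For small $\epsilon$, the cohomology sheaves of all the $B_e$
are therefore constant on $(c,c+\epsilon]$. A constant sheaf on a half-open
interval has no compactly supported cohomology, so
\[
\RG\bigl(X;(A_{\{c<\phi\le c+\epsilon\}})_{q^{-1}(e)}\bigr)
=\RG_c\bigl((c,c+\epsilon];B_e\bigr)=0 .
\]
By Lemma \ref{lem:formal}(1), the first complex is negligible. By
\eqref{eq:dual}, the second is the dual of
$(A^\vee)_{\{-c<-\phi\le-c+\epsilon\}}$. It is negligible by the first case and
Lemma \ref{lem:formal}(2).
\end{proof}

Recall the microsupport $\MS(A)\subset T^*X$ \cite[Definition 5.1.2]{KS}. By its
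definition,
\begin{equation}\label{eq:SS}
d\phi(z)\notin\MS(A)\quad\Longrightarrow\quad
\bigl(\RG_{\{\phi\ge\phi(z)\}}A\bigr)_z=0 .
\end{equation}

\begin{proposition}\label{prop:morse}
Let $A\in\cC(X)$ and $c_0\in\R$. If $d\phi(z)\notin\MS(A)$ whenever
$\phi(z)>c_0$, then $A_{\{\phi>c_0\}}$ is negligible.
\end{proposition}

\begin{proof}
For $c>c_0$, the complex $\RG_{\{\phi\ge c\}}A$ agrees with $A$ on $\{\phi>c\}$,
vanishes on $\{\phi<c\}$, and has zero stalks on $\{\phi=c\}$ by \eqref{eq:SS}.
Hence
\begin{equation}\label{eq:two}
\RG_{\{\phi\ge c\}}A\cong A_{\{\phi>c\}}\qquad(c>c_0).
\end{equation}
Consider the distinguished triangles
\begin{gather*}
A_{\{\phi>c+\epsilon\}}\to A_{\{\phi>c\}}\to A_{\{c<\phi\le c+\epsilon\}}
\xrightarrow{+1},\\
\RG_{\{\phi\ge c\}}A\to\RG_{\{\phi\ge c-\epsilon\}}A\to
\RG_{\{c-\epsilon\le\phi<c\}}A\xrightarrow{+1}.
\end{gather*}
Their third terms are negligible for small $\epsilon$, by Lemma \ref{lem:thin}.
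The first triangle shows that negligibility of $A_{\{\phi>c\}}$ is unaffected by
slightly increasing $c$. The second, with \eqref{eq:two}, shows that it is
unaffected by slightly decreasing $c$ when $c>c_0$. The property is thus locally
constant in $c\in[c_0,\infty)$. It holds for large $c$, where the complex is zero,
so it holds at $c_0$.
\end{proof}

\section{The complement of the Lagrangian is negligible}\label{sec:main}

\subsection{Guillermou's sheaf}

Let $L\subset T^*N$ be a closed connected exact Lagrangian, and choose
$f\colon L\to\R$ with $df=\lambda|_L$. Put $M=N\times\R$, with cotangent
coordinates $(x,t;\xi,\tau)$, and
\[
\Lambda=\bigl\{(x,-f(x,\xi);\tau\xi,\tau) : (x,\xi)\in L,\ \tau>0\bigr\}
\subset T^*M .
\]
This is a conic Lagrangian. It lies over the \emph{front}, which is the image of
the map $i=(p,-f)\colon L\to M$.

\begin{theorem}[Guillermou]\label{thm:G}
There is a bounded complex $F$ of sheaves of abelian groups on $M$ such that:
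\begin{enumerate}
\item away from the zero section, $\MS(F)=\Lambda$;
\item $F=0$ for $t\ll0$, and $F\cong\Z$ for $t\gg0$;
\item $F$ has microlocal rank one along $\Lambda$.
\end{enumerate}
\end{theorem}

This is the sheaf constructed in \cite[Theorem 26.1]{Gu1} and
\cite[Parts 12--13]{Gu2}, with coefficient ring $\Z$. Condition (3) says that
$(\RG_{\{\psi\ge\psi(z)\}}F)_z$ is a shift of $\Z$ whenever the graph of $d\psi$
meets $\Lambda$ transversely at $d\psi(z)$. In \cite[\S7.5]{KS} such complexes are
called simple, a term unrelated to simple homotopy. The condition implies that,
away from the zero section, $\id_F$ induces an isomorphism
$\Z_\Lambda\cong\muhom(F,F)$; see \cite[\S7.5]{KS} and \cite[Part 1]{Gu2}.

Assume now that $L$ is real analytic. Then $F$ is constructible (Lemma
\ref{lem:constructible}). Put $\cE=\RHom(F,F)$. Writing $\pi\colon T^*M\to M$ for
the projection, we have
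\[
R\pi_!\muhom(F,F)\cong F^\vee\otimes F,\qquad R\pi_*\muhom(F,F)\cong\cE
\]
by \cite[Proposition 4.4.2]{KS}. The cone of the natural map between these is the
direct image of the restriction of $\muhom(F,F)$ to the complement of the zero
section (Sato's triangle, \cite[\S4.3]{KS}). Since
$\Lambda\cong L\times(0,\infty)$, we obtain a distinguished triangle
\begin{equation}\label{eq:sato}
F^\vee\otimes F\to\cE\to Ri_*\Z_L\xrightarrow{+1},
\end{equation}
whose second arrow sends $\id_F\in H^0(M;\cE)$ to $1\in H^0(L;\Z)$.

Fix $T>\max|f|$. Since $F$ is locally constant off the front, it vanishes near
$\{t\le-T\}$ and is isomorphic to $\Z$ near $\{t\ge T\}$. Define
\[
E=(F^\vee\otimes F)_{\{t\le T\}}\in\cC(M).
\]
For example, if $L$ is the zero section and $f=0$, then $F=\Z_{\{t\ge0\}}$ and
$E=\Z_{\{0<t\le T\}}$.

\subsection{The difference function}

We use the following estimates \cite[Propositions 5.4.13 and 5.4.14]{KS}, in which
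signs and sums are fibrewise.
\begin{itemize}
\item $\MS(A^\vee)\subset-\MS(A)$.
\item $\MS(g^{-1}A)\subset g^*\MS(A)$ if $g$ is non-characteristic, that is, if no
non-zero covector of $\MS(A)$ pulls back to zero.
\item $\MS(A\otimes B)\subset\MS(A)+\MS(B)$ if $\MS(A)\cap-\MS(B)$ lies in the
zero section.
\end{itemize}

\begin{lemma}\label{lem:E}
The complex $E$ is negligible.
\end{lemma}

\begin{proof}
Let $P=(F^\vee)_{\{t\le T\}}$ and $Q=F_{\{t\le T\}}$, so that $E=P\otimes Q$. Both
have compact support, and both are isomorphic to $\Z_{\{t\le T\}}$ near $t=T$.
Away from the zero section we therefore have
\[
\MS(P)\subset(-\Lambda)\cup W,\qquad\MS(Q)\subset\Lambda\cup W,\qquad
W=\{(x,T;0,\tau):\tau<0\}.
\]
In particular, every non-zero covector of $\MS(P)$ has negative last coordinate.

On $X=N\times\R^2$, with coordinates $(x,s,t)$, let $H\in\cC(X)$ be the tensor
product of the pullback of $P$ by $(x,s)$ and the pullback of $Q$ by $(x,t)$. The
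non-zero covectors in the microsupport of the first factor have a non-zero $ds$
component, and those of the second factor do not. So the estimates apply, and
every covector of $\MS(H)$ at $(x,s,t)$ has the form
\[
(\eta+\xi)+\sigma\,ds+\tau\,dt,\qquad
(x,s;\eta,\sigma)\in\MS(P),\quad(x,t;\xi,\tau)\in\MS(Q).
\]
Let $\phi=t-s$. Since $\sigma\le0$, the covector $-d\phi=ds-dt$ never lies in
$\MS(H)$. Proposition \ref{prop:morse}, applied to $-\phi$ with $c_0\ll0$ and with
$c_0=0$, shows that $H$ and $H_{\{\phi<0\}}$ are negligible.

Now suppose that $d\phi\in\MS(H)$ at $(x,s,t)$, so that $\tau=1$, $\sigma=-1$ and
$\eta=-\xi$. Then $(x,t;\xi,1)\in\Lambda$, which means that $(x,\xi)\in L$ and
$t=-f(x,\xi)$. If $(x,s;-\xi,-1)\in-\Lambda$, then also $s=-f(x,\xi)$, so $s=t$.
(This is where it matters that $L$ is embedded.) Otherwise $(x,s;-\xi,-1)\in W$,
and $s=T>t$. In both cases $\phi\le0$. By Proposition \ref{prop:morse},
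$H_{\{\phi>0\}}$ is negligible.

The complex $H_{\{\phi=0\}}$ is the cone of
$H_{\{\phi<0\}}\oplus H_{\{\phi>0\}}\to H$, so it is negligible. It is also the
extension by zero of $P\otimes Q=E$ from $\{s=t\}\cong M$, so it has the same
direct image on $N$ as $E$. We conclude by Lemma \ref{lem:formal}(3).
\end{proof}

\begin{proposition}\label{prop:negligible}
If $D\subset T^*N$ is a closed disc bundle containing $L$, then
$\Z_{D\setminus L}$ is negligible.
\end{proposition}

\begin{proof}
Let $J=N\times[-T,T]$. The identity of $F$ defines a map $\Z_M\to\cE$, which is an
isomorphism near $t=T$. Restrict this map and the second arrow of \eqref{eq:sato}
to $J$, and push forward to $N$. This gives
\[
\Z_N\xrightarrow{\ u\ }Rq_*(\cE_J)\xrightarrow{\ v\ }Rp_*\Z_L .
\]
The composite sends $1$ to $1$. It is therefore the direct image of the
restriction map $\Z_D\to\Z_L$, and its cone is $Rq_*\Z_{D\setminus L}[1]$. By
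Lemma \ref{lem:formal}(3) and the octahedral axiom, it suffices to show that the
cones of $u$ and $v$ are negligible.

By \eqref{eq:sato} the cone of $v$ is $Rq_*E[1]$, which is negligible by Lemma
\ref{lem:E}. For $u$, restriction to $t=T$ gives a distinguished triangle
\[
Rq_*(\cE_{\{t<T\}})\to Rq_*(\cE_J)\xrightarrow{\ r\ }\Z_N\xrightarrow{+1}
\]
with $ru=\id$. The cone of $u$ is thus isomorphic to $Rq_*(\cE_{\{t<T\}})$. By
\eqref{eq:dual}, and because $\cE$ is constant near $t=T$,
\[
E^\vee\cong\RG_{\{t\le T\}}\cE\cong\cE_{\{t<T\}} .
\]
So the cone of $u$ is $Rq_*(E^\vee)$, which is negligible by Lemmas \ref{lem:E}
and \ref{lem:formal}.
\end{proof}

\section{From sheaves to cellular cochains}\label{sec:cell}

It remains to translate negligibility into a statement about torsion. Let
$q\colon X\to N$ be as in Section \ref{sec:sheaves}.

\begin{proposition}\label{prop:cell}
Let $Z\subset Y$ be compact subanalytic subsets of $X$, each of which $q$ maps to
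$N$ by a homotopy equivalence. If $\Z_{Y\setminus Z}$ is negligible, then the
inclusion $Z\subset Y$ is a simple homotopy equivalence.
\end{proposition}

\begin{proof}
Choose a sequence $A_1,\dots,A_m=\Z_{Y\setminus Z}$ in $\cC(X)$ in which each term
is elementary, a shift of an earlier term, or a cone of a map between earlier
terms. Let $K$ be a closed disc bundle containing $Y$ and all the supports.
Triangulate $K$ so that $Y$ and $Z$ are subcomplexes and the cohomology sheaves of
every $A_j$ are constant on open simplices \cite[Proposition 8.2.5]{KS}. Let
$\widetilde K\to K$ be the pullback of the universal cover of $N$.

Let $\cA$ be the category of sheaves on $K$ which are constant and finitely
generated on each open simplex. Equivalently, these are the functors
$e\mapsto B(e)$ from the poset of simplices to finitely generated abelian groups.
By \cite[Theorem 8.1.11]{KS}, $D^b(\cA)$ is a full triangulated subcategory of the
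derived category of $K$, and it contains the $A_j$. Every object of $\cA$ has a
finite projective resolution, and projective objects have free stalks.

A \emph{model} of an object of $D^b(\cA)$ is a bounded complex $B$ in $\cA$ which
represents it and whose terms have free stalks. Its cellular cochain complex on
$\widetilde K$ is
\[
C(B)=\bigoplus_{\tilde e\subset\widetilde K}B(e)[-\dim e],
\]
where $\tilde e$ runs over the simplices of $\widetilde K$ and $e$ is its image in
$K$. The differential is the sum, with the usual incidence signs, of the
differential of $B$ and the maps $B(e)\to B(e')$ for $\tilde e$ a codimension one
face of $\tilde e'$. Choosing an oriented lift of each $e$ and bases of the groups
$B^k(e)$ makes $C(B)$ a based complex over $R$. These choices do not affect
torsion. The same formula on $K$ defines the ordinary cellular complex $C_0(B)$,
which computes $\RG(K;B)$ (see \cite{Sh}). Call $B$ \emph{good} if $C(B)$ is
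simply acyclic.

A map of models $B\to B'$ has a mapping cone $B''$, which is again a model, and
there is a based exact sequence $0\to C(B')\to C(B'')\to C(B)[1]\to0$. By (W1):
\begin{equation}\label{eq:three}
\text{if two of $B$, $B'$, $B''$ are good, then so is the third.}
\end{equation}
A model of the zero object is good, by (W1) and (W2). Indeed, filtering $C(B)$ by
the dimension of simplices gives quotients which are sums of shifts of the
complexes $R\otimes B(e)$, and each $B(e)$ is acyclic. By \eqref{eq:three},
goodness is therefore invariant under quasi-isomorphisms of models. Any two models
of an object receive quasi-isomorphisms from a projective model, so goodness
depends only on the object. Every morphism of $D^b(\cA)$ is represented by a map
out of a projective model, so by \eqref{eq:three} shifts and cones of good objects
are good.

Suppose that $A_j$ is elementary. Its support $S$ is a subcomplex of $K$. If $B$
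is a model of $A_j$, then so is $B_S$. The covering $\widetilde K\to K$ is trivial
over $S$, so $C(B_S)=R\otimes C_0(B_S)$. Since $C_0(B_S)$ computes
$\RG(X;A_j)=0$, the object $A_j$ is good by (W2).

By induction $A_m=\Z_{Y\setminus Z}$ is good. This sheaf is its own model, and
$C(\Z_{Y\setminus Z})=C^*_c(\widetilde Y,\widetilde Z)$. The result follows from
(W3).
\end{proof}

\appendix
\section{Analyticity and constructibility}

We prove the two routine lemmas which allowed us to work with constructible
sheaves. Every smooth manifold has a compatible real analytic structure and an
analytic metric, and analytic maps from a compact manifold are $C^\infty$-dense in
smooth ones (see \cite{Hi}). Give $N$ such a structure. The first lemma is well
known; compare \cite{CE}.

\begin{lemma}\label{lem:analytic}
Every closed exact Lagrangian $L\subset T^*N$ is smoothly isotopic to a real
analytic exact Lagrangian.
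\end{lemma}

\begin{proof}
Give $L$ an analytic structure. Approximate the inclusion and a primitive of
$\lambda|_L$ by analytic maps $j\colon L\to T^*N$ and $g\colon L\to\R$. The form
$\alpha=j^*\lambda-dg$ is then analytic and $C^\infty$-small. Nearest point
projection to $j(L)$, for an analytic metric, gives an analytic map
$\rho\colon U\to L$ with $\rho j=\id$. Here the neighbourhood $U$ of $L$, and
bounds on the derivatives of $\rho$, can be fixed as $j$ tends to the inclusion.

For a good enough approximation, the forms $\lambda_s=\lambda-s\rho^*\alpha$,
$s\in[0,1]$, have non-degenerate differentials on $U$. The vector field $V_s$
defined by $d\lambda_s(V_s,\cdot)=\rho^*\alpha$ is analytic and small, so its flow
$\psi_s$ is defined near $L$, analytic, and close to the identity. By Cartan's
formula, $\psi_1^*\lambda_1-\lambda$ is exact. Since $j^*\lambda_1=dg$, the
analytic embedding $\psi_1^{-1}j$ pulls $\lambda$ back to an exact form. It is
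$C^1$-close to the inclusion, hence isotopic to it.
\end{proof}

\begin{lemma}\label{lem:constructible}
If $L$ is real analytic, the complex $F$ of Theorem \ref{thm:G} is constructible.
\end{lemma}

\begin{proof}
The primitive $f$ is analytic, so the union of $\Lambda$ and the zero section is
closed, conic, subanalytic and isotropic. By \cite[Theorem 8.4.2]{KS}, the
cohomology sheaves of $F$ are locally constant along a subanalytic stratification.
It remains to show that each stalk $F_{(x,t)}$ has finitely generated cohomology.

Since $\lambda$ vanishes on cotangent fibres, $f$ takes finitely many values on
the compact analytic set $p^{-1}(x)$. So the line $\{x\}\times\R$ meets the front
in a finite set. This line is non-characteristic for $F$, so the restriction of
$F$ to it has microsupport in $\{\tau\ge0\}$. By \eqref{eq:SS} for the function
$-t$, we get $F_{(x,t)}\cong F_{(x,t+\epsilon)}$ for small $\epsilon>0$. We may
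therefore assume that $(x,t)$ is off the front.

There $F$ is locally constant, so we may also perturb $x$. Over a neighbourhood of
a regular value of $p$, the Lagrangian is a finite union of disjoint graphs of
differentials $df_k$, where the $f_k$ are the branches of $f$. Each set
$\{f_k=f_l\}$ with $k\neq l$ is then a hypersurface, and we choose $x$ outside all
of them. Near each point where $\{x\}\times\R$ meets the front, $\Lambda$ is now
half of the conormal bundle of a smooth hypersurface. By Theorem \ref{thm:G}(3),
the stalks of $F$ on the two sides are related by a map whose cone is a shift of
$\Z$. As $F=0$ for $t\ll0$, the claim follows by induction on the number of
crossings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class are
homotopy equivalent}, Invent. Math. 189 (2012), 251--313.

\bibitem{ACGK} M. Abouzaid, S. Courte, S. Guillermou and T. Kragh, \emph{Twisted
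generating functions and the nearby Lagrangian conjecture}, Duke Math. J. 174
(2025), 949--1011.

\bibitem{AK} M. Abouzaid and T. Kragh, \emph{Simple homotopy equivalence of nearby
Lagrangians}, Acta Math. 220 (2018), 207--237.

\bibitem{Ch} T. A. Chapman, \emph{Topological invariance of Whitehead torsion},
Amer. J. Math. 96 (1974), 488--497.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and
back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{Co} M. M. Cohen, \emph{A course in simple-homotopy theory}, Grad. Texts
in Math. 10, Springer, 1973.

\bibitem{CP} S. Courte and N. Porcelli, \emph{On the parametrised Whitehead
torsion of families of nearby Lagrangian submanifolds}, arXiv:2506.06110.

\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Lagrangian intersection theory:
finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998),
27--118.

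\bibitem{FSS} K. Fukaya, P. Seidel and I. Smith, \emph{Exact Lagrangian
submanifolds in simply-connected cotangent bundles}, Invent. Math. 172 (2008),
1--27.

\bibitem{Gu1} S. Guillermou, \emph{Quantization of conic Lagrangian submanifolds
of cotangent bundles}, arXiv:1212.5818.

\bibitem{Gu2} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent
bundles}, Ast\'erisque 440 (2023); arXiv:1905.07341.

\bibitem{Ha} O. Harr, \emph{Whitehead torsion and the kernel of assembly},
arXiv:2604.19208.

\bibitem{Hi} M. W. Hirsch, \emph{Differential topology}, Grad. Texts in Math. 33,
Springer, 1976.

\bibitem{Ik} Y. Ike, \emph{Compact exact Lagrangian intersections in cotangent
bundles via sheaf quantization}, Publ. Res. Inst. Math. Sci. 55 (2019);
arXiv:1701.02057.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{Ki} Y. Kim, \emph{Simple homotopy theory for Fukaya categories},
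arXiv:2509.05856.

\bibitem{Kr} T. Kragh, \emph{Parametrized ring-spectra and the nearby Lagrangian
conjecture}, with an appendix by M. Abouzaid, Geom. Topol. 17 (2013), 639--731.

\bibitem{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72
(1966), 358--426.

\bibitem{Na} D. Nadler, \emph{Microlocal branes are constructible sheaves},
Selecta Math. 15 (2009), 563--619.

\bibitem{RW} A. Ranicki and M. Weiss, \emph{Chain complexes and assembly}, Math.
Z. 204 (1990), 157--185.

\bibitem{Sh} A. Shepard, \emph{A cellular description of the derived category of a
stratified space}, Ph.D. thesis, Brown University, 1985.

\end{thebibliography}

\end{document}
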